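\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\referenza}{}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem \referenza}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\overline\partial}

\title{Optimal upper bounds for Bott-Chern and Aeppli cohomologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Aeppli and Bott-Chern numbers of a compact complex manifold by a weighted sum of Hodge numbers, refining an inequality of Angella and Tardini. The bound is attained non-trivially for every dimension $n\geq2$ and every degree $1\le k\le 2n-2$. We also construct manifolds whose Dolbeault cohomology in two consecutive degrees consists only of closed holomorphic forms. They show that, in a range of degrees growing linearly with $n$, our estimate implies every linear estimate by the total Hodge numbers of the two relevant degrees.
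\end{abstract}

\maketitle

\section*{Introduction}

This note is concerned with how large the Bott-Chern and Aeppli cohomologies of a compact complex manifold $X$ can be, compared with its Dolbeault cohomology. Let $X$ be connected of complex dimension $n\geq 2$. Write $h^{p,q}$ for its Hodge numbers, and $h^k$, $h^k_A$, $h^k_{BC}$ for the dimensions of the Dolbeault, Aeppli, and Bott-Chern cohomologies in total degree $k$. D. Angella and N. Tardini \cite{AT} proved that
\begin{equation}\tag{AT}\label{eq:AT}
h^k_A\;\leq\;\min\{k+1,\,2n-k+1\}\cdot(h^k+h^{k+1})\;,
\end{equation}
together with the dual estimate for $h_{BC}^k$. They observed that equality occurs for some surfaces when $k=1$.

Our first result sharpens \eqref{eq:AT}. It is a short consequence of the decomposition of double complexes into squares and zigzags \cite{KQ,S1}, whose relevance to \eqref{eq:AT} was explained in \cite{A}.

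\renewcommand{\referenza}{\ref{thm:weighted} and Corollary \ref{cor:total}}
\begin{thm*}
For any $k\in\Z$,
$$h^k_A\;\leq\sum_{\substack{p+q=k\\ p\leq q}}(q-p+1)\,h^{p,q}\;+\sum_{\substack{p+q=k+1\\ p>q}}(p-q)\,h^{p,q}\;.$$
Moreover, for $1\leq k\leq 2n-2$, one has $h^k_A\leq\alpha_k\,h^k+\beta_k\,h^{k+1}$, where
$$
\begin{array}{c|cccc}
 & k\leq n-2 & k=n-1 & k=n & k\geq n+1\\ \hline
\alpha_k & k+1 & n & \max\{1,\frac{n-1}2\} & 2n-k+1\\[3pt]
\beta_k & k+1 & \frac{n-2}{2} & n-1 & 2n-k-1
\end{array}
$$
\end{thm*}

The main problem is whether these numbers reflect the geometry of manifolds, or only the algebra of double complexes. We call a coefficient \emph{optimal}, in dimension $n$, if equality holds on some $n$-fold on which its term is non-zero and all the other terms vanish. An optimal coefficient cannot be lowered, however much the others are increased.

\renewcommand{\referenza}{\ref{thm:OT}}
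\begin{thm*}
In every dimension $n\geq2$, the coefficient $\alpha_k$ is optimal for $1\leq k\leq n-1$, and $\beta_k$ is optimal for $n\leq k\leq 2n-2$. In the same ranges, every weight in the first, respectively second, sum above is optimal.
\end{thm*}

The examples here come from Oeljeklaus-Toma manifolds, whose cohomology is known by \cite{OtT,ADOS}. The remaining coefficients need new manifolds, and most of the paper is devoted to building them.

\renewcommand{\referenza}{\ref{thm:main}}
\begin{thm*}
The coefficients $\beta_{j-1}=j$ and $\alpha_{2n-j}=j+1$ are optimal in dimension $n$ in each of the following cases:
\begin{enumerate}
\item[(a)] $j=2$ and $n\geq4$;
\item[(b)] $j\geq3$ and $n\geq 2j^2+5j$;
\item[(c)] $j\geq325$, $n\geq\frac32j+154$, and either $n\leq 2j-13$ or $n\geq 2j+150$.
\end{enumerate}
In particular, for any $n$, they are optimal for all $2\leq j\leq\frac23n$ with at most $510$ exceptions.
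\end{thm*}

For these $j$, and for $k=j-1$ or $k=2n-j$, an inequality $h_A^k\leq a\,h^k+b\,h^{k+1}$ therefore holds on all $n$-folds if and only if $a\geq\alpha_k$ and $b\geq\beta_k$. We do not prove optimality of both coefficients in all degrees; Remark \ref{rmk:open} says what is left.

The realization of zigzags by manifolds was studied by J. Stelzig \cite{S3}, in connection with linear \emph{relations} among cohomological invariants. For \emph{inequalities}, it is not enough that a long zigzag occurs: we need it to occur with nothing else in the same degrees. To remove the unwanted classes we let units of number fields act, an idea taken from \cite{OT}. The chain of structure equations in Section \ref{subsec:B} is in the spirit of the nilmanifolds of \cite{BR}.

\section{Preliminaries and notations}

We use the following facts from \cite{S1}; see also \cite{KQ}. The double complex of forms of $X$ is a direct sum of squares, which carry no cohomology, and of finitely many zigzags. A zigzag is either a \emph{dot}, that is, a single vertex, or a chain of vertices joined alternately by $\partial$-arrows and $\db$-arrows. Each vertex is a one-dimensional space of pure bidegree, and each arrow is an isomorphism. A chain lies in two consecutive total degrees. We call its vertices of lower degree \emph{sources} and the others \emph{sinks}. A dot counts as a source. A vertex is \emph{free} if it lies on no $\db$-arrow. Then
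$$h^k_A=\#\{\text{sources of degree }k\}\;,\qquad h^{p,q}=f_-^{p,q}+f_+^{p,q}\;,$$
where $f_-^{p,q}$ and $f_+^{p,q}$ are the numbers of free sources and of free sinks in bidegree $(p,q)$.

The collection of zigzags, with multiplicities, is invariant under \emph{conjugation} $(p,q)\mapsto(q,p)$ and under \emph{duality} $(p,q)\mapsto(n-p,n-q)$. Duality preserves freeness and, except on dots, exchanges sources and sinks. In particular $h^{p,q}=h^{n-p,n-q}$, and $h^k_{BC}=h_A^{2n-k}$, see also \cite{Sch}.

We recall that \emph{only dots meet the bidegrees $(n,0)$ and $(0,n)$}. Indeed, a sink at $(n,0)$ gives a non-zero holomorphic $n$-form $a=\partial b$, whereas $\int_Xa\wedge\overline a=\int_X d(b\wedge\overline a)=0$. The other cases follow by conjugation and duality.

\medskip

A number field $K$ of degree $d$ is called \emph{generic} if its normal closure has Galois group $S_d$. Generic fields exist in every signature: prescribe suitable factorization types at three primes, and approximate a real polynomial with the required number of real roots.

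\begin{lem}\label{lem:unit}
Let $K$ be generic, and let $u\in\OO_K^\times$ have infinite order. If $\prod_\sigma\sigma(u)^{c_\sigma}$ is a root of unity, where $\sigma$ runs over the embeddings $K\to\C$ and $c_\sigma\in\Z$, then all the $c_\sigma$ are equal.
\end{lem}

\begin{proof}
The vectors $(c_\sigma)$ with this property span an $S_d$-submodule of $\Q^d$. It contains the constant vectors, and it is proper because $u$ has infinite order. The quotient of $\Q^d$ by the constants is irreducible.
\end{proof}

\section{A weighted upper bound}

\begin{thm}\label{thm:weighted}
For any $k\in\Z$,
\begin{equation}\label{eq:identity}
h^k_A\;=\sum_{p+q=k}(q-p+1)\,f_-^{p,q}\;+\sum_{p+q=k+1}(p-q)\,f_+^{p,q}\;.
\end{equation}
Consequently,
\begin{equation}\label{eq:weighted}
h^k_A\;\leq\sum_{\substack{p+q=k\\ p\leq q}}(q-p+1)\,h^{p,q}\;+\sum_{\substack{p+q=k+1\\ p>q}}(p-q)\,h^{p,q}\;.
\end{equation}
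\end{thm}

\begin{proof}
Consider the zigzags whose sources have degree $k$. Give a source at $(p,q)$ the weight $q-p+1$, and a sink at $(p,q)$ the weight $p-q$. By conjugation symmetry, the terms $\pm(p-q)$ cancel in the sum of all the weights. This sum is therefore the number of sources, namely $h_A^k$.

On the other hand, the two ends of a $\db$-arrow from $(p,q)$ to $(p,q+1)$ have opposite weights. So the sum may be restricted to the free vertices, which gives \eqref{eq:identity}. Dropping the terms with non-positive weight gives \eqref{eq:weighted}.
\end{proof}

\begin{cor}\label{cor:total}
For $1\leq k\leq 2n-2$, and $\alpha_k,\beta_k$ as in the Introduction, $h^k_A\leq\alpha_kh^k+\beta_kh^{k+1}$.
\end{cor}

\begin{proof}
For $k\neq n-1,n$, take the largest weight in each sum of \eqref{eq:weighted}. The same gives $\alpha_{n-1}$ and $\beta_n$. For the two remaining coefficients, we use \eqref{eq:identity} and the equality $h^{p,q}=h^{q,p}$ for $p+q=n$.

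Let $k=n-1$. Since $f_+^{n,0}=0$, the second sum in \eqref{eq:identity} is at most $(n-2)\sum_{p+q=n,\,p>q}h^{p,q}$, hence at most $\frac{n-2}2h^n$.

Let $k=n$. The corners contribute $(n+1)h^{0,n}+(1-n)h^{n,0}=h^{0,n}+h^{n,0}$ to the first sum. A pair of bidegrees $(p,q),(q,p)$ with $0<p<q$ contributes at most $\frac{n-1}2(h^{p,q}+h^{q,p})$. A diagonal bidegree contributes at most $h^{p,p}$.
\end{proof}

\begin{rmk}
By duality, one gets
$$h^k_{BC}\;\leq\sum_{\substack{p+q=k\\ p\geq q}}(p-q+1)\,h^{p,q}\;+\sum_{\substack{p+q=k-1\\ p<q}}(q-p)\,h^{p,q}\;,$$
and $h^k_{BC}\leq\alpha_{2n-k}h^k+\beta_{2n-k}h^{k-1}$ for $2\le k\le 2n-1$. All the optimality statements below apply to these inequalities too.
\end{rmk}

\section{Examples in every dimension and degree}

Let $K$ be a number field with real embeddings $\sigma_1,\dots,\sigma_s$ and non-real embeddings $\sigma_{s+i}$, $\sigma_{s+t+i}=\overline\sigma_{s+i}$ for $1\leq i\leq t$, where $s,t\geq1$. The Oeljeklaus-Toma manifold \cite{OT} is the compact quotient $(\mathbb H^s\times\C^t)/(\OO_K\rtimes U)$, where $U$ is an admissible group of units of rank $s$. By \cite{OtT}, see also \cite{ADOS}, its Hodge numbers are
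$$h^{p,q}=\sum_{i+l=q}\binom si\rho_{p,l}\;.$$
Here $\rho_{p,l}$ counts the pairs $I\subseteq\{1,\dots,s+t\}$, $J\subseteq\{s+t+1,\dots,s+2t\}$ with $|I|=p$, $|J|=l$, and $\prod_{i\in I\cup J}\sigma_i\equiv1$ on $U$.

Take $K$ generic, and call the manifold $O_{s,t}$. By Lemma \ref{lem:unit}, the set $I\cup J$ is empty or full. So the only non-zero Hodge numbers are
\begin{equation}\label{eq:OT}
h^{0,i}=h^{s+t,\,t+i}=\binom si\;,\qquad 0\leq i\leq s\;.
\end{equation}

\begin{thm}\label{thm:OT}
For $1\leq k\leq n-1$, the coefficient $\alpha_k$ and every weight in the first sum of \eqref{eq:weighted} are optimal. For $n\leq k\leq 2n-2$, the coefficient $\beta_k$ and every weight in the second sum are optimal.
\end{thm}

\begin{proof}
Let $p+q=k\leq n-1$. If $p=q$, use $\PP^n$. If $p<q$, set $X:=O_{q-p,\,n-q}\times\PP^p$. By \eqref{eq:OT} and the K\"unneth formula, $h^k=h^{p,q}=1$ and $h^{k+1}=0$, since $2n-k\geq k+2$.

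The free vertex of $O_{q-p,n-q}$ at $(0,q-p)$ is a source, because a sink in the column $0$ must receive a $\db$-arrow. The zigzags of $X$ are those of $O_{q-p,n-q}$ shifted by $(i,i)$ for $0\leq i\leq p$, by the projective bundle formula \cite{S2}. So $f_-^{p,q}(X)=1$, and \eqref{eq:identity} gives $h^k_A=q-p+1$. For $p=0$, this is $\alpha_k$.

This source is not a dot, as $h^{q,p}=0$. Its dual is thus a free sink at $(n-p,n-q)$. Set $k':=2n-k-1$. Then $h^{k'}=0$ and $h^{k'+1}=1$, and \eqref{eq:identity} gives $h_A^{k'}=q-p$. This covers all the weights of the second sum for $n\le k'\le 2n-2$. For $p=0$, we get $h_A^{k'}=k=\beta_{k'}$.
\end{proof}

\section{Manifolds with only holomorphic classes in two degrees}

\begin{defi}
Let $j\geq2$. A compact complex manifold has \emph{property $(P_j)$} if $h^{j-1}=0$, $h^j=h^{j,0}\neq0$, and all its holomorphic $j$-forms are closed.
\end{defi}

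\begin{lem}\label{lem:P}
If an $n$-fold has $(P_j)$ and $j\leq n-1$, then $\beta_{j-1}$ and $\alpha_{2n-j}$ are optimal in dimension $n$.
\end{lem}

\begin{proof}
A free source at $(j,0)$ is either a dot or the origin of a $\partial$-arrow. The first case would give $h^{0,j}\neq0$ by conjugation. The second would give a non-closed holomorphic form. Hence $f_+^{j,0}=h^j$ and, by duality, $f_-^{n-j,n}=h^{2n-j}$. Moreover $h^{j-1}=h^{2n-j+1}=0$. By \eqref{eq:identity}, we get $h_A^{j-1}=j\,h^j$ and $h_A^{2n-j}=(j+1)\,h^{2n-j}$.
\end{proof}

Our examples for $j\geq3$ are flat bundles with nilmanifold fibres. We first prepare the fibres, and then the bases.

\subsection{Nilmanifolds over number fields}\label{subsec:nil}
Let $\mathfrak n$ be a rational $2$-step nilpotent Lie algebra. We present it by a basis of $\mathfrak n^*$, split into closed generators and \emph{central} generators. The differentials of the latter are integral quadratic expressions in the former. A \emph{grading} is a $\Z$-valued function $g$ on the generators that makes these equations homogeneous. It is extended additively to monomials.

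Let $K$ be a generic field, and consider the simply-connected group with Lie algebra $\mathfrak n\otimes_\Q K\otimes_\Q\R$. In exponential coordinates, the points whose closed coordinates lie in $\OO_K$ and whose central coordinates lie in $\frac12\OO_K$ form a lattice. Let $Y$ be the quotient. The algebra of complex invariant forms on $Y$ is the tensor product of copies of $\wedge\mathfrak n^*_\C$, one for each embedding $\sigma$ of $K$. Its generators $v_\sigma$ satisfy $\overline{v_\sigma}=v_{\overline\sigma}$.

A grading $g$ and a unit $u$ of infinite order define an automorphism $\varphi$ of $Y$, with $\varphi^*v_\sigma=\sigma(u)^{g(v)}v_\sigma$. By Lemma \ref{lem:unit}:
\begin{itemize}
\item[$(*)$] the eigenvalue of $\varphi^*$ on a monomial $\bigwedge_\sigma M_\sigma$ is $N_{K/\Q}(u)^c$ if $g(M_\sigma)=c$ for all $\sigma$, and it is not a root of unity if $g(M_\sigma)$ depends on $\sigma$.
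\end{itemize}

The complex structures below make $Y$ a principal holomorphic torus bundle over a complex torus, and make $\varphi$ holomorphic. For such nilmanifolds, the invariant forms compute the Dolbeault cohomology \cite{CFGU,CF}. We write $H^i(Y)^\varphi$ for the $\varphi$-fixed Dolbeault cohomology in total degree $i$.

\subsection{The first fibre}\label{subsec:B}

\begin{lem}\label{lem:B}
Let $r\geq3$, and let $N$ be the even number in $\{r+1,r+2\}$. There is a complex nilmanifold $B_r$ of dimension $2rN$, with an automorphism $\varphi$, such that:
\begin{enumerate}
\item $H^0(B_r)^\varphi=\C$, and $H^i(B_r)^\varphi=0$ for $0<i<r$;
\item $H^r(B_r)^\varphi$ has a basis of $N$ closed $\varphi$-invariant holomorphic $r$-forms;
\item $\varphi^*$ is diagonalizable on cohomology, with algebraic eigenvalues, and no eigenvalue other than $1$ is a root of unity.
\end{enumerate}
\end{lem}

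\begin{proof}
Take closed generators $x_0,\dots,x_{r-1}$, $a_1,\dots,a_{r-1}$, $b_1,\dots,b_{r-1}$, $y$, $z$, and central generators $\theta_1,\dots,\theta_{r-1}$, $\eta$, with
$$d\theta_i=x_{i-1}a_i-x_ib_i\;,\qquad d\eta=x_{r-1}b_{r-1}-yz\;.$$
There are $4r$ generators in all. Let $K$ be generic and totally imaginary of degree $N$. Let $u$ be a unit of infinite order, which exists since $N\geq4$; its norm is $1$.

Let $\Phi$ contain one embedding from each conjugate pair. For $\sigma\in\Phi$, declare the copies of $x_i,a_i,\theta_i$ to be of type $(1,0)$, and those of $b_i,y,z,\eta$ to be of type $(0,1)$. At $\overline\sigma$ the types are reversed. The differential of a $(1,0)$-generator has no $(0,2)$-part, so this is a complex structure. Call the resulting manifold $B_r$.

Put $M_0:=x_0a_1\cdots a_{r-1}$. Choose $g$ generic among the gradings vanishing on $M_0$, in the following sense: a monomial of $\wedge\mathfrak n^*$ killed by $g$ is killed by all of them. This is possible because there are finitely many monomials. If $g(M)=0$, there is then a number $\kappa$ such that $g'(M)=\kappa\,g'(M_0)$ for \emph{every} grading $g'$.

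We test this on the gradings that equal $1$ on the listed generators and $0$ on the others:
$$
\begin{array}{lll}
e_0: & x_0,\dots,x_{r-1},\ \theta_1,\dots,\theta_{r-1},\ \eta,\ y\,;&\\
e_i: & a_i,\ b_i,\ \theta_i & (\text{and }\eta,y\text{ if }i=r-1)\,;\\
e_i': & x_0,\dots,x_{i-1},\ b_i,\ \theta_1,\dots,\theta_i & (\text{and }\eta,y\text{ if }i=r-1)\,,
\end{array}
$$
where $1\leq i\leq r-1$. Each takes the value $1$ on $M_0$, so $\kappa$ is a non-negative integer. The grading supported on $y,z$, with values $1,-1$, shows that $M$ contains $z$ exactly when it contains $y$.

If $\kappa=0$, then $M=1$. If $\kappa\geq2$, then $\deg M\geq2(r-1)>r$, because $e_1,\dots,e_{r-1}$ have disjoint supports. If $\kappa=1$, then $M$ has exactly one factor from each list. Its factor from the list $e_0$ determines the others, since $e_i'$ decides between $a_i$ and $b_i$. Up to sign, the solutions are
\begin{align*}
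M_l&=x_l\,b_1\cdots b_l\,a_{l+1}\cdots a_{r-1}\quad(0\leq l<r)\;, & M_r&=yz\,b_1\cdots b_{r-2}\;,\\
L_l&=\theta_l\,b_1\cdots b_{l-1}\,a_{l+1}\cdots a_{r-1}\quad(1\leq l<r)\;, & L_r&=\eta\,b_1\cdots b_{r-2}\;.
\end{align*}
They satisfy $dM_l=0$ and $dL_l=\pm M_{l-1}\pm M_l$.

At $\sigma\in\Phi$, we have $\db L_l=\pm M_l$, so the cohomology of the part $\kappa=1$ is spanned by $M_0$. At $\overline\sigma$, we have $\db L_l=\pm M_{l-1}$, and it is spanned by $M_r$. In both cases the surviving form is closed and of type $(r,0)$.

By $(*)$, the $\varphi$-fixed subcomplex is the direct sum over $c\in\Z$ of the subcomplexes where $g(M_\sigma)=c$ for all $\sigma$. For $c\neq0$, every embedding contributes a factor, so these lie in degrees at least $N>r$. For $c=0$, the K\"unneth formula and the computation above give (1) and (2). Statement (3) follows from $(*)$.
\end{proof}

\subsection{The second fibre}
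The dimension of $B_r$ is quadratic in $r$. The next fibre is much smaller, but its unwanted classes have to be removed by a non-abelian group.

\begin{lem}\label{lem:A}
Let $m\geq3$ be odd. There is a complex nilmanifold $A_m$ of dimension $3m$, with an automorphism $\varphi$ and a finitely generated group $\Gamma$ of automorphisms commuting with $\varphi$, such that:
\begin{enumerate}
\item $H^0(A_m)^\varphi=\C$, and $H^i(A_m)^\varphi=0$ for $0<i<3m$, $i\neq2m$;
\item the $\Gamma$-fixed part of $H^{2m}(A_m)^\varphi$ is spanned by one closed holomorphic $2m$-form, which is invariant under $\varphi$ and $\Gamma$;
\item $\varphi^*$ is diagonalizable on cohomology, with algebraic eigenvalues.
\end{enumerate}
\end{lem}

\begin{proof}
Take closed generators $v_1,v_2,w_1,w_2$ of weight $g=1$, and central generators $\xi,\zeta$ of weight $g=2$, with
$$d\xi=2v_1v_2\;,\qquad d\zeta=v_1w_2+w_1v_2\;.$$
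Let $K$ be generic and totally real of degree $m$. At each embedding, declare $\psi_i:=v_i+\sqrt{-1}\,w_i$ and $\theta:=\xi+\sqrt{-1}\,\zeta$ to be of type $(1,0)$. Then
$$d\theta=\psi_1\psi_2+\omega\;,\qquad\omega:=\tfrac12(\psi_1\overline\psi_2+\overline\psi_1\psi_2)=\overline\omega\;.$$
So the structure is integrable, with $\db\theta=\omega$ and $\db\,\overline\theta=\overline\psi_1\overline\psi_2$.

The group $SL_2(\OO_K)$ acts holomorphically, by its standard action on $(v_1,v_2)$ and on $(w_1,w_2)$. Let $\Gamma$ be generated by the upper and lower unipotent matrices. It is finitely generated. Since $\OO_K$ is a lattice in $\R^m$, the Zariski closure of $\Gamma$ in $SL_2(\C)^m$ contains the upper and lower unipotent subgroups of every factor. Hence $\Gamma$ is Zariski dense.

Define $\varphi$ by the unit $u=-u_0^2$, where $u_0$ has infinite order. Its norm is $-1$, as $m$ is odd. Statement (3) is clear. By $(*)$, the fixed cohomology is $\bigoplus_{c\text{ even}}H_c^{\otimes m}$, where $H_c$ is the $\db$-cohomology of the weight $c$ part of one copy of $\wedge\mathfrak n^*_\C$. We have $H_0=\C$, and
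$$H_2=\wedge^2\langle\psi_1,\psi_2,\overline\psi_1,\overline\psi_2\rangle\big/\langle\omega,\overline\psi_1\overline\psi_2\rangle$$
is concentrated in degree $2$. The only monomial of weight at least $4$ and degree at most $2$ is $\theta\overline\theta$, which is not $\db$-closed. So $H_c$ lies in degrees at least $3$ for $c\geq4$. This proves (1).

The $SL_2$-invariants in $\wedge^2\langle\psi_i,\overline\psi_i\rangle$ are spanned by $\psi_1\psi_2$, $\omega$, $\overline\psi_1\overline\psi_2$. Hence those in $H_2$ are spanned by $\psi_1\psi_2$. By density, the $\Gamma$-fixed part of $H_2^{\otimes m}$ is spanned by $\bigwedge_\sigma(\psi_1\psi_2)_\sigma$.
\end{proof}

\subsection{The bases}
Let $\pi\colon X\to W$ be a flat bundle of compact complex manifolds with fibre $Y$. Flatness gives $\Omega^p_X=\bigoplus_{a+b=p}\pi^*\Omega^a_W\otimes\Omega^b_{X/W}$. The Leray spectral sequence then yields
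\begin{equation}\label{eq:leray}
h^{p,q}(X)\;\leq\sum_{a+b=p,\ c+e=q}\dim H^c\big(W,\Omega^a_W\otimes\mathcal H^{b,e}\big)\;,
\end{equation}
where $\mathcal H^{b,e}$ is the flat holomorphic bundle with fibre $H^{b,e}_{\db}(Y)$.

Fix a transcendental $\lambda$ with $0<|\lambda|<1$. For $t\geq2$, let $S_t:=(\C^t\setminus\{0\})/\lambda^\Z$ be the Hopf manifold. Its Dolbeault cohomology lies in the total degrees $0,1,2t-1,2t$, see \cite{I}.

\begin{lem}\label{lem:hopf}
Let $F_\nu$ be the flat line bundle on $S_t$ with algebraic monodromy $\nu\neq1$. Then $H^c(S_t,\Omega^a\otimes F_\nu)=0$ for all $a$ and $c$.
\end{lem}

\begin{proof}
The map $S_t\to\PP^{t-1}$ is a principal bundle with fibre $\C^*/\lambda^\Z$. On each fibre, $\Omega^a_{S_t}$ is trivial. The bundle $F_\nu$ has degree zero there, and it is non-trivial because $\nu\notin\lambda^\Z$. So all the direct images vanish.
\end{proof}

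A non-unitary flat bundle on a curve may have non-constant holomorphic sections. We avoid this by degenerating the curve.

\begin{lem}\label{lem:curve}
Let $E$ be a finite-dimensional representation of a finitely generated group $\Gamma$. There are a compact Riemann surface $C$ and a surjection $\pi_1(C)\to\Gamma$ such that the space of holomorphic sections of the associated flat bundle is $E^\Gamma$.
\end{lem}

\begin{proof}
Let $\gamma_1,\dots,\gamma_l$ generate $\Gamma$, and choose distinct points $P_1,Q_1,\dots,P_l,Q_l\in\C\subset\PP^1$. Plumb neighbourhoods of $P_i$ and $Q_i$ by the equation $(z-P_i)(z'-Q_i)=\varepsilon$, and glue the trivial bundle with fibre $E$ by $\gamma_i$. This gives a vector bundle on a proper flat family of curves $C_\varepsilon$.

For small $\varepsilon\neq0$, the curve is smooth, and the bundle is flat with monodromy generated by the $\gamma_i$. On the nodal curve $C_0$, a section is a constant vector fixed by all the $\gamma_i$. By semicontinuity, the space of sections on $C_\varepsilon$ has dimension at most $\dim E^\Gamma$ for small $\varepsilon$. It also contains $E^\Gamma$.
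\end{proof}

\section{Optimality of both coefficients}

\begin{thm}\label{thm:main}
There is a compact complex $n$-fold with property $(P_j)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $j=2$ and $n\geq4$;
\item[(b)] $j\geq3$ and $n\geq 2j^2+5j$;
\item[(c)] $j\geq325$, $n\geq\frac32j+154$, and either $n\leq 2j-13$ or $n\geq 2j+150$.
\end{enumerate}
In these cases $\beta_{j-1}$ and $\alpha_{2n-j}$ are optimal. For fixed $n$, at most $510$ integers $j\in[2,\frac23n]$ are not covered.
\end{thm}

\begin{proof}
\emph{Case} (b). Put $t:=n-\dim B_j$. Since $\dim B_j\leq2j(j+2)$, we have $t\geq j$, so $2t-1>j$. Let $X\to S_t$ be the flat bundle with fibre $B_j$ and monodromy $\varphi$.

By Lemma \ref{lem:hopf}, only the $\varphi$-fixed cohomology of the fibre contributes to \eqref{eq:leray}. Up to degree $j$, it lies in the degrees $0$ and $j$, while the cohomology of the base lies in the degrees $0$ and $1$. Hence $h^{j-1}(X)=0$ and $h^j(X)\leq N$, with $N$ as in Lemma \ref{lem:B}. The $N$ closed holomorphic forms of that lemma descend to $X$, so they span its cohomology in degree $j$.

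\medskip

\emph{Case} (c). Write $j=2m+r$ with $m$ odd and $r\in\{5,6,7,8\}$. Then $\dim B_r$ is $60$, $96$, $112$, $160$ respectively. Put $D:=2\dim B_r\leq320$. Note that $D+3<j-1$ and $3m>j$.

Let $Y:=A_m\times B_r$. The group $\Gamma$ acts on the first factor, and $\varphi:=(\varphi_A,\varphi_B^{\,l})$ acts on both, where $\varphi_A,\varphi_B$ come from Lemmas \ref{lem:A} and \ref{lem:B}. By Lemma \ref{lem:B}(3), we can choose $l\geq1$ so that an eigenvalue of $\varphi_A^*$ times an eigenvalue of $(\varphi_B^{\,l})^*$ equals $1$ only when both equal $1$. Then the fixed cohomology of $Y$ is the tensor product of those of the factors. Up to degree $j$, it therefore lies in the degrees
$$\{0,\dots,D\}\cup\{j-r\}\cup\{j\}\;,$$
and its part of degree $j$ is $E:=H^{2m}(A_m)^{\varphi_A}\otimes H^r(B_r)^{\varphi_B}$. The subspace $E^\Gamma$ is non-zero, and it is spanned by closed holomorphic $j$-forms invariant under $\Gamma$ and $\varphi$.

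Choose $C$ for $E$ by Lemma \ref{lem:curve}, and set
$$t:=n-3m-\dim B_r-1=n-\tfrac32j-\delta\;,\qquad\delta:=\dim B_r+1-\tfrac32r\leq149\;.$$
By assumption $t\geq5$. Let $X\to C\times S_t$ be the flat bundle with fibre $Y$ on which $\pi_1(C)$ acts through $\Gamma$ and $\pi_1(S_t)$ acts through $\varphi$. It has dimension $n$.

By the K\"unneth formula and Lemma \ref{lem:hopf}, only the $\varphi$-fixed cohomology of $Y$ contributes to \eqref{eq:leray}. It does so with base degree $a+c$ in $\{0,\dots,3\}\cup\{2t-1,\dots,2t+2\}$. We check that the fibre degrees below $j$ never give total degree $j-1$ or $j$.
\begin{itemize}
\item For fibre degree $j-r$, we have $j-r+3<j-1$ and $j-r+2t-1>j$.
\item For fibre degree at most $D$ and base degree at most $3$, we have $D+3<j-1$.
\item Let the fibre degree be at most $D$ and the base degree at least $2t-1$. If $n\geq2j+150$, then $2t-1>j$. If $n\leq2j-13$, then $D+2t+2=2n-3j+3r<j-1$.
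\end{itemize}
Thus $h^{j-1}(X)=0$. The only contribution in degree $j$ is the space of holomorphic sections over $C$ of the flat bundle with fibre $E$, which is $E^\Gamma$. The forms spanning $E^\Gamma$ descend to $X$, so $X$ has $(P_j)$.

\medskip

\emph{Case} (a). We first construct a projective manifold $M$ of dimension $n-1$ with $b_1=0$ and $h^{2,0}=h^{1,1}=1$, by the method of Godeaux and Serre. Choose $l$ with $2^{l-1}\geq n$. Let $G\subset GL_{2^l}(\Z[\sqrt{-1}])$ be the tensor product of the standard two-dimensional representation of the quaternion group with $l-1$ copies of that of the dihedral group of order $8$. It is irreducible and preserves a symplectic form. Every element other than $\pm1$ has trace $0$ and square $\pm1$.

Hence $G$ acts on $T:=(\C/\Z[\sqrt{-1}])^{2^l}$ freely outside a subset of codimension at least $n$. A general complete intersection $M\subset T/G$ of dimension $n-1\geq3$ misses the image of that subset, and is smooth. The Lefschetz theorem for its preimage in $T$ gives $H^i(M;\C)=H^i(T;\C)^G$ for $i\leq2$. The required Hodge numbers follow from Schur's lemma.

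Choose $c_1,c_2\in H^2(M;\Z)$ spanning a real plane that does not contain $H^{1,1}_\R$ and is not $(H^{2,0}\oplus H^{0,2})_\R$. There is a non-real $\tau$ such that $c:=c_1+\tau c_2$ has no $(0,2)$-part. By the choice of the plane, both $c^{2,0}$ and $c^{1,1}$ are non-zero. As $c^{0,2}=0$, there is a principal holomorphic bundle $X\to M$ with fibre $\C/(\Z+\tau\Z)$ and characteristic class $c$.

Its Borel spectral sequence starts from $H^{\bullet,\bullet}_{\db}(M)\otimes\wedge\langle\theta,\overline\theta\rangle$, with $d_2\theta=c^{1,1}$ and $d_2\overline\theta=\overline{c^{2,0}}$, see \cite{H}. In particular $d_2(\theta\overline\theta)\neq0$. So nothing survives in degree $1$, and only $H^{2,0}(M)$ survives in degree $2$. Thus $X$ has $(P_2)$.

\medskip

Optimality follows from Lemma \ref{lem:P}. Finally, an integer $j\in[2,\frac23n]$ not covered by (c) satisfies $j\leq324$, or $j>\frac23(n-154)$, or $\frac{n-150}2<j<\frac{n+13}2$. These conditions allow at most $323$, $103$, and $82$ values respectively.
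\end{proof}

Corollary \ref{cor:total} and Theorems \ref{thm:OT} and \ref{thm:main} give the best constant in the original form of the inequality.

\begin{cor}
Let $C(n,k)$ be the least constant such that $h^k_A\leq C(n,k)\,(h^k+h^{k+1})$ on all compact complex $n$-folds, $n\geq2$. Then
$$C(n,k)=k+1\quad\text{for }1\leq k\leq n-1\;,\qquad C(n,n)=n-1\;.$$
For $2\leq j\leq n-1$, one has $j-1\leq C(n,2n-j)\leq j+1$. The upper bound is attained in the cases of Theorem \ref{thm:main}.
\end{cor}

\begin{rmk}\label{rmk:open}
We do not know whether $n$-folds with $(P_j)$ exist for all $2\leq j\leq n-1$. Our construction misses the range $\frac23n<j\leq n-1$ and a bounded number of smaller values. We also do not prove that the two middle coefficients $\beta_{n-1}$ and $\alpha_n$ are optimal in general. In all these degrees, the other coefficient is optimal by Theorem \ref{thm:OT}.
\end{rmk}

\end{document}
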